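\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\T{\mathcal{T}}
\def\Y{\mathcal{Y}}

\title[Large deviations for the height of random recursive trees]
{A Short Proof of the Large Deviation Rates\\
for the Height of Random Recursive Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Chen and Ma on large deviations
of the height of a random recursive tree. The lower tail follows from one
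convolution identity, and the upper tail from thinning a Yule tree. The
argument also identifies the slowly growing factor in the lower-tail
exponent, which Chen and Ma left open: it has order $\exp((\ln^* n)/e)$.
\end{abstract}

\maketitle

\section{Introduction}

The random recursive tree $\T_n$ has vertices $v_1,\dots,v_n$ and root $v_1$.
Each $v_i$ with $i\ge2$ picks its parent uniformly from $v_1,\dots,v_{i-1}$,
independently of the other choices. Thus $\T_n$ is uniform among the $(n-1)!$
\emph{increasing trees} on these vertices, the trees in which indices increase
away from the root. Write $H(T)$ for the largest distance from the root in a
rooted tree $T$, and put $H_n=H(\T_n)$.

Devroye \cite{Dev87} and Pittel \cite{Pit94} proved that $H_n/\ln n\to e$.
Addario-Berry and Ford located $H_n$ to within a constant.

\begin{theorem*}[{\cite[Corollary 1.3]{ABF13}}]
We have $\E H_n=e\ln n-\frac32\ln\ln n+O(1)$, and the variables $H_n-\E H_n$
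form a tight family. In particular, for some constant $K$ and all $n\ge2$,
\begin{equation}\label{eq:ABF}
 \P\big(\,|H_n-e\ln n+\tfrac32\ln\ln n|\le K\,\big)>\tfrac12 .
\end{equation}
\end{theorem*}

Chen and Ma \cite{CM26} found how unlikely it is for $H_n$ to differ from
$e\ln n$ by a constant factor. We reprove both of their theorems, the first in
a sharper form. Let $\ln^{(k)}$ be the $k$th iterate of $\ln$, and set
\[
 a_0=1,\qquad a_{k+1}=e^{a_k},\qquad \ln^* n=\min\{k\ge0: a_k\ge n\}.
\]
We write $f\asymp g$ if $f/g$ eventually lies between two positive constants,
which may depend on the fixed parameter $\alpha$.

\begin{theorem}\label{thm:lower}
For $0<\alpha<1$, define $\omega_\alpha(n)$ by
\[
 \P(H_n\le\alpha e\ln n)
 =\exp\Big(-\omega_\alpha(n)\,n^{1-\alpha}(\ln n)^{-\frac{3}{2e}}\Big).
\]
Then, as $n\to\infty$,
\begin{equation}\label{eq:sharp}
 \omega_\alpha(n)\asymp e^{(\ln^* n)/e}.
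\end{equation}
In particular,
\begin{equation}\label{eq:CM}
 \omega_\alpha(n)\to\infty
 \qquad\text{and}\qquad
 \frac{\omega_\alpha(n)}{\ln^{(k)}n}\to0\quad\text{for every fixed }k\ge1.
\end{equation}
\end{theorem}

Statement \eqref{eq:CM} is \cite[Theorem 1.1]{CM26}. The next result is
\cite[Theorem 1.2]{CM26}.

\begin{theorem}\label{thm:upper}
For $\beta>1$, let $J(\beta)=e\beta\ln\beta$. Then, as $n\to\infty$,
\[
 \P(H_n\ge\beta e\ln n)=n^{-J(\beta)+o(1)}.
\]
\end{theorem}

\begin{remark}
Chen and Ma ask for the growth rate of $\omega_\alpha$. They expect it to be a
function of $\ln^*n$ (their $\mathtt h(n)$), and mention $(\ln^*n)^2$ and
$e^{\ln^*n}$ as possibilities. Estimate \eqref{eq:sharp} answers their
question up to constant factors.
\end{remark}

\begin{remark}
The only outside input for Theorem \ref{thm:lower} is \eqref{eq:ABF}, on which
the proof in \cite{CM26} also rests. We use it once, to locate the median of
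$H_n$. Theorem \ref{thm:upper} needs only textbook facts about Poisson, Yule
and Galton--Watson processes.
\end{remark}

\subsection{Related work, comments, and questions}

The proof of \eqref{eq:CM} in \cite{CM26} cuts $\T_n$ into its first $m$
vertices and the $m$ subtrees growing from them. It needs four estimates. Two
concern the sizes of the subtrees, and use the Berry--Esseen theorem and a
Chernoff bound under negative dependence. The third counts trees of bounded
height through nested set partitions. The fourth is a large deviation bound
for the size of a level. The insight that $k$ spare levels produce a $k$-fold
logarithm comes from that paper, and it guides our proof too.

We need none of the four estimates. We cut a single edge, which gives the
recursion \eqref{eq:rec}, and we start from the tree size at which a given
height is the median. Each bound then follows by adding one level at a time.
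The constants do not depend on the number of levels added, so we can add about
$\ln^*n$ of them. This is why the shorter proof also gives \eqref{eq:sharp}.

The recursion is classical. It belongs to the generating function theory of
increasing trees \cite{BFS92}. Drmota \cite{Drm09} analysed the corresponding
generating functions near $z=1$ to prove concentration of the height, and
Section \ref{sec:ub} is an elementary estimate of the same functions. Among
other earlier tail bounds, Ford, Konyagin and Luca \cite{FKL10} proved a doubly
exponential one for the related Poisson--Dirichlet branching random walk, and
Zhang \cite{Zha26} proved exponential ones for the height of a large class of
split trees.

For Theorem \ref{thm:upper}, the upper bound is a first moment calculation, as
in \cite{CM26}. For the lower bound, Chen and Ma use a barrier, the cycle lemma
and a second moment. We instead let a Yule tree grow until a long path is no
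longer rare, and then delete edges at random. The description of the root
cluster as a slower Yule tree is standard in percolation on recursive trees;
see \cite{Ber14,Bau16}. To find the long path we use an embedded Galton--Watson
process, a classical device in the first-birth problem \cite{Kin75,Big76}.

Our constants are not optimized, and the following is left open here.

\begin{question}
What are the limit points of $\omega_\alpha(n)\,e^{-(\ln^*n)/e}$?
\end{question}

\section{Lower Large Deviations}

For integers $h\ge0$ and $n\ge1$, put
\[
 p_h(n)=\P(H_n\le h),\qquad N_h=\max\{n: p_h(n)\ge\tfrac12\}.
\]
The probability $p_h(n)$ is nonincreasing in $n$ and nondecreasing in $h$, and
$h+1\le N_h<\infty$. The two propositions below say that $k$ extra levels
make $p_{h+k}(n)$ decay exponentially on the scale $N_h$, up to terms governed
by the tower $a_k$.

\begin{proposition}\label{prop:lb}
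For all integers $h,k\ge0$ and $1\le n\le N_h\,a_k^2$,
\[
 p_{h+k}(n)\ge\tfrac12\exp\Big(-\frac{12\,n}{N_h}\Big).
\]
\end{proposition}

\begin{proposition}\label{prop:ub}
For all integers $h,k\ge0$ and $n\ge1$,
\[
 p_{h+k}(n)\le a_{k+2}\exp\Big(-\frac{n}{13\,N_h}\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By the definition of $N_h$, we have $\P(H_{N_h}\le h)\ge\frac12$ and
$\P(H_{N_h}\ge h)\ge\P(H_{N_h+1}>h)>\frac12$. So $h$ is a median of $H_{N_h}$,
and \eqref{eq:ABF} gives $h=e\ln N_h-\frac32\ln\ln N_h+O(1)$. It follows that
$\ln\ln N_h=\ln h+O(1)$, and hence
\begin{equation}\label{eq:Nh}
 N_h\asymp e^{h/e}\,h^{\frac3{2e}}\qquad(h\to\infty).
\end{equation}

Let $L=\ln^*n$ and $m=\lfloor\alpha e\ln n\rfloor$, so that $a_{L-1}<n\le a_L$.
Since $e^a\ge2a$, we have $a_i\ge2^i$. Thus, for fixed $k\ge1$ and large $n$,
\begin{equation}\label{eq:L}
 \ln^{(k)}n>a_{L-1-k}\ge2^{L-1-k}.
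\end{equation}
In particular $L=o(\ln n)$, and $3\le L\le m$ for large $n$. Apply Proposition
\ref{prop:lb} with $(h,k)=(m-L,\,L)$ and Proposition \ref{prop:ub} with
$(h,k)=(m-L+3,\,L-3)$. This gives
\[
 \frac{n}{13\,N_{m-L+3}}-\ln n\;\le\;-\ln p_m(n)\;\le\;\frac{12\,n}{N_{m-L}}+\ln2 .
\]
By \eqref{eq:Nh}, both sides have order
$e^{L/e}\,n^{1-\alpha}(\ln n)^{-\frac3{2e}}$, which proves \eqref{eq:sharp}.
Finally, \eqref{eq:CM} follows from \eqref{eq:sharp} and \eqref{eq:L}, because
$L\to\infty$ and $1<e^{1/e}<2$.
\end{proof}

Both propositions come from the following identity.

\begin{lemma}
For $h\ge0$ and $n\ge2$,
\begin{equation}\label{eq:rec}
 (n-1)\,p_{h+1}(n)=\sum_{j=1}^{n-1}p_h(j)\,p_{h+1}(n-j).
\end{equation}
\end{lemma}

\begin{proof}
Deleting the edge $v_1v_2$ splits an increasing tree into an increasing tree
rooted at $v_2$, of size $j$ say, and one rooted at $v_1$, of size $n-j$. The
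whole tree has height at most $h+1$ exactly when these pieces have heights at
most $h$ and $h+1$, respectively. There are $\binom{n-2}{j-1}$ ways to divide
$v_3,\dots,v_n$ between the pieces, so
\[
 (n-1)!\,p_{h+1}(n)=\sum_{j=1}^{n-1}\binom{n-2}{j-1}
 \,(j-1)!\,p_h(j)\,(n-j-1)!\,p_{h+1}(n-j).
\]
Divide by $(n-2)!$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lb}}

Write $N=N_h$, and set
\[
 M_k=\lceil Na_k^2\rceil,\qquad
 \lambda_k=\frac6N\sum_{i=0}^{k-1}\frac1{a_i}.
\]
Since $a_i\ge2^i$, we have $\lambda_k\le12/N$. So it suffices to prove
\begin{equation}\label{eq:claim}
 p_{h+k}(n)\ge\tfrac12e^{-\lambda_kn}\qquad\text{for }1\le n\le M_k .
\end{equation}
For $k=0$ this says that $p_h(n)\ge\frac12$ for $n\le N$, which is true.

Assume \eqref{eq:claim} for $k$. We prove it for $k+1$ by induction on $n$. If
$n\le M_k$, it follows from $p_{h+k+1}(n)\ge p_{h+k}(n)$ and
$\lambda_{k+1}\ge\lambda_k$. If $M_k<n\le M_{k+1}$, keep only the terms
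$j\le M_k$ in \eqref{eq:rec}. The two induction hypotheses give
\[
 (n-1)\,p_{h+k+1}(n)
 \ge\frac14\sum_{j=1}^{M_k}e^{-\lambda_kj}\,e^{-\lambda_{k+1}(n-j)}
 =\frac14\,e^{-\lambda_{k+1}n}\sum_{j=1}^{M_k}e^{6j/(Na_k)} .
\]
By the AM--GM inequality, the last sum is at least
\[
 M_k\,e^{3M_k/(Na_k)}\ge Ne^{3a_k}=Na_{k+1}^3\ge2Na_{k+1}^2\ge2(n-1).
\]
Hence $p_{h+k+1}(n)\ge\frac12e^{-\lambda_{k+1}n}$, as required. \qed

\subsection{Proof of Proposition \ref{prop:ub}}\label{sec:ub}

For $i\ge0$, let $f_i(z)=\sum_{n\ge1}p_i(n)z^{n-1}$. Then $f_0\equiv1$ and
$f_i(0)=1$, and \eqref{eq:rec} reads
\begin{equation}\label{eq:ode}
 f_{i+1}'=f_i\,f_{i+1},\qquad\text{that is,}\qquad
 f_{i+1}(z)=\exp\Big(\int_0^zf_i(u)\,du\Big).
\end{equation}
By induction each $f_i$ is entire, so its series converges everywhere. Write
$N=N_h$ and
\[
 x=1-\frac1{2N},\qquad y=1+\frac1{12N},\qquad\text{so that}\qquad
 y-x=\frac7{12N}.
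\]
We have $f_i(x)\le1/(1-x)=2N$ for every $i$. We claim that
\begin{equation}\label{eq:tower}
 f_{h+k}(y)\le N\,a_{k+2}\qquad\text{for all }k\ge0 .
\end{equation}

First let $k=0$. Since $p_h(n)\le\frac12+\frac12\mathbf 1_{\{n\le N\}}$, we
have $f_h(x)\le N+N/2$. On $[0,\infty)$ we have $f_h'\le f_h^2$: this is
trivial for $h=0$, and otherwise follows from \eqref{eq:ode} and
$f_{h-1}\le f_h$. Equivalently $(1/f_h)'\ge-1$, so
\[
 \frac1{f_h(y)}\ge\frac1{f_h(x)}-(y-x)\ge\frac2{3N}-\frac7{12N}=\frac1{12N}.
\]
As $12<e^e=a_2$, this proves \eqref{eq:tower} for $k=0$. If \eqref{eq:tower}
holds for $k$, then by \eqref{eq:ode},
\[
 f_{h+k+1}(y)=f_{h+k+1}(x)\exp\Big(\int_x^yf_{h+k}(u)\,du\Big)
 \le2N\exp\big(\tfrac7{12}a_{k+2}\big)\le N\,a_{k+3},
\]
because $2e^{7a/12}\le e^a$ for $a\ge2$. This proves the claim.

The coefficients of $f_{h+k}$ are nonincreasing, so
\[
 p_{h+k}(n)\,(y^n-1)=(y-1)\sum_{j=1}^np_{h+k}(n)\,y^{j-1}
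 \le(y-1)f_{h+k}(y)\le\frac{a_{k+2}}{12}.
\]
Hence $p_{h+k}(n)\,y^n\le1+a_{k+2}/12\le a_{k+2}$. The proposition follows,
since $\ln y\ge1-1/y\ge1/(13N)$. \qed

\section{Upper Large Deviations}

Fix $\beta>1$. We prove the two bounds in Theorem \ref{thm:upper} separately.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:upper}]
Let $k=\lceil\beta e\ln n\rceil$. If $H_n\ge k$, then $\T_n$ contains a path
$v_1v_{i_1}\cdots v_{i_k}$ with $1<i_1<\dots<i_k\le n$. A union bound and
$k!\ge\sqrt k\,(k/e)^k$ give
\[
 \P(H_n\ge k)\le\sum_{1<i_1<\dots<i_k\le n}\ \prod_{r=1}^k\frac1{i_r-1}
 \le\frac{(1+\ln n)^k}{k!}
 \le\frac{\beta^{-k}}{\sqrt k}\Big(1+\frac1{\ln n}\Big)^k .
\]
The right side is $O\big((\ln n)^{-1/2}\,n^{-J(\beta)}\big)$.
\end{proof}

For the lower bound, consider a Yule process. One individual is born at time
$0$, and from birth each individual has children at the points of an
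independent Poisson process of rate $1$. Let $\Y_t$ be the family tree at time
$t$, and let $Q_k(t)=\P(H(\Y_t)\ge k)$. We use two standard facts. The first
$n$ individuals form a copy of $\T_n$, and the population size is geometric:
$\P(|\Y_t|>n)=(1-e^{-t})^n$.

\begin{lemma}\label{lem:thin}
For all integers $n,k\ge1$ and all $0<t\le s$,
\[
 \P(H_n\ge k)\ge(t/s)^k\,Q_k(s)-\exp(-ne^{-t}).
\]
\end{lemma}

\begin{proof}
Keep each edge of $\Y_s$ independently with probability $t/s$. By Poisson
thinning, the component of the root is a Yule tree of rate $t/s$ at time $s$,
so it has the law of $\Y_t$. If $H(\Y_s)\ge k$, select a path of $k$ edges from
the root before thinning. It is kept with probability $(t/s)^k$. Therefore
$Q_k(t)\ge(t/s)^kQ_k(s)$. On the other hand, $\Y_t\subseteq\T_n$ unless
$|\Y_t|>n$, so $Q_k(t)\le\P(H_n\ge k)+\exp(-ne^{-t})$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:upper}]
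The expected number of individuals of generation $\ell$ born by time $u$ is
the volume of $\{0<u_1<\dots<u_\ell\le u\}$, namely $u^\ell/\ell!$. Fix
$\gamma>1$. By Stirling's formula we can fix $\ell$ so that this mean exceeds
$1$ for $u=\gamma\ell/e$. Call $w$ a \emph{successor} of $v$ if $w$ is a
descendant of $v$, lies $\ell$ generations below $v$, and is born at most $u$
after $v$. The root, its successors, their successors, and so on form a
supercritical Galton--Watson process. It survives with some probability $c>0$,
and so
\[
 Q_k(\gamma k/e)\ge c\qquad\text{for every positive multiple $k$ of $\ell$.}
\]
Let $k$ be the least multiple of $\ell$ with $k\ge\beta e\ln n$. Apply Lemma
\ref{lem:thin} with $s=\gamma k/e$ and $t=\ln n-2\ln\ln n$. Since
$t/s\to1/(\beta\gamma)$,
\[
 \P(H_n\ge\beta e\ln n)\ge c\,(t/s)^k-e^{-(\ln n)^2}
 =n^{-e\beta\ln(\beta\gamma)+o(1)} .
\]
Let $\gamma\downarrow1$.
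\end{proof}

\begin{remark}
The finer bounds of \cite[Proposition 3.1]{CM26} follow as well. They place
$n^{J(\beta)}\,\P(H_n\ge\beta e\ln n)$ between constant multiples of
$(\ln n)^{-e\beta-3/2}$ and $(\ln n)^{-1/2}$. The upper bound was proved above.
For the lower bound, take
\[
 k=\lceil\beta e\ln n\rceil,\qquad s=\ln(4N_k),\qquad
 t=\ln n-\ln\big((J(\beta)+1)\ln n\big)
\]
in Lemma \ref{lem:thin}. The subtracted term is $n^{-J(\beta)-1}$, and
\[
 Q_k(s)\ge\P(H_{N_k}\ge k)-\P(|\Y_s|\le N_k)\ge\tfrac12-N_ke^{-s}=\tfrac14 .
\]
By \eqref{eq:Nh} we have $es=k+\frac32\ln k+O(1)$. Hence
$k\ln(t/s)=-J(\beta)\ln n-(e\beta+\frac32)\ln\ln n+O(1)$, as needed.
\end{remark}

\end{document}
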